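\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\MM}{\mathbb M}
\newcommand{\EE}{\mathbb E}
\newcommand{\OO}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Nc}{\mathcal N}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
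\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Determinants, elliptic curves and blow-ups of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For coprime $k$ and $n$, we prove that the blow-up of the Grassmannian $\Gr(k,n)$ at $r$ very general points is of Fano type if and only if $r(k(n-k)-1)<n^2$. Its Cox ring is therefore finitely generated in this range, and we show that it is not when equality holds. This extends to Grassmannians the theorems of Mukai, Castravet--Tevelev and Araujo--Massarenti on projective spaces. It also solves a problem of Massarenti and Rischter, the classification of the Mori dream spaces among these blow-ups, for every $\Gr(2,n)$ with $n$ odd. For arbitrary $k$ and $n$, we obtain varieties of Fano type whenever $rk(n-k)<n^2$.

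The proofs rest on anticanonical determinants that vanish along an elliptic curve of degree $n$ to an order equal to its codimension. We show that they generate a log canonical ideal, and then deform their matrices while keeping the corank at the chosen points.
\end{abstract}

\maketitle

\section{Introduction}

Given integers $0<k<n$ with $N=k(n-k)\geq 2$, let $X_r(k,n)$ be the blow-up of the complex Grassmannian $\Gr(k,n)$ at $r$ very general points. This variety is a \emph{Mori dream space} if its Cox ring is finitely generated. It is of \emph{Fano type} (or log Fano) if it carries an effective $\QQ$-divisor $\Delta$ such that the pair is klt and $-(K+\Delta)$ is ample. The second property implies the first \cite[Corollary 1.3.2]{BCHM}. For $k=1$, finite generation is a case of Hilbert's fourteenth problem, and both properties hold exactly when $r(n-2)<n^2$ \cite{Mu,CT,AM}. Massarenti and Rischter asked for a classification of the same kind for Grassmannians (see the introduction of \cite{MR}, and \cite[Problem 1]{Ri}). We will prove the following:

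\begin{itemize}
\item[(i)] If $\gcd(k,n)=1$, then $X_r(k,n)$ is of Fano type if and only if
\begin{equation}\label{eq:main}
r\,\big(k(n-k)-1\big)<n^2,
\end{equation}
and this happens if and only if its anticanonical divisor is big (Theorem \ref{thm:main}).
\item[(ii)] If $\gcd(k,n)=1$ and the two sides of \eqref{eq:main} are equal, then $X_r(k,n)$ is not a Mori dream space (Theorem \ref{thm:notmds}). It follows that \eqref{eq:main} characterizes the Mori dream spaces when $k=2$ and $n\geq5$ is odd, and when $k=3$ and $n\geq 19$ is prime to $3$ (Corollary \ref{cor:mds}).
\item[(iii)] For arbitrary $k$ and $n$, the variety $X_r(k,n)$ is of Fano type if $rk(n-k)<n^2$ (Theorem \ref{thm:all}).
\end{itemize}

This is not a full answer to the question of Massarenti and Rischter. We do not prove that finite generation fails for all coprime pairs violating \eqref{eq:main}, and we do not determine the exact bound when $\gcd(k,n)>1$ (see Remark \ref{rem:end}).

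\vspace{2mm}

The bound comes from an elliptic curve. A stable bundle of rank $k$ and degree $n$ embeds such a curve $C$ in $\Gr(k,n)$, with normal bundle of slope $n^2/(N-1)$. We construct square matrices on $\Gr(k,n)$ that have corank $N-1$ along $C$ and whose determinants are anticanonical. These determinants generate a log canonical ideal (Theorem \ref{thm:lc}), so their order of vanishing along $C$ is as large as log canonicity permits. This forces the normal bundle to be semistable, which gives the necessity of \eqref{eq:main}. When \eqref{eq:main} holds, $r$ general points lie on such a curve, and the matrices can be deformed without lowering the corank at those points. The deformed determinants provide the boundary $\Delta$. Our results generalize work of:

\begin{itemize}
\item[(i)] Mukai \cite{Mu}, Castravet and Tevelev \cite{CT}, and Araujo and Massarenti \cite{AM}, who settled the case $k=1$. Their classification is recovered here by a different method.
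\item[(ii)] Massarenti and Rischter \cite{MR}, who found the $X_r(k,n)$ that are spherical or weak Fano. For $2\leq k\leq n-2$ these involve at most four points, and as far as we know they were the only Mori dream spaces known among these varieties. Effective cones of such blow-ups were also studied by Kopper \cite{Ko}.
\item[(iii)] Ein and Lazarsfeld \cite[Theorem 4.1]{EL}, who proved that elliptic normal curves in projective space have semistable normal bundle (compare Corollary \ref{cor:normal}).
\end{itemize}

Several ingredients are borrowed. Hypersurfaces with mild singularities that vanish along a subvariety to the order of its codimension are used, in their Frobenius split form, by Lakshmibai, Mehta and Parameswaran \cite{LMP} for blow-ups, and by Henriques and Varbaro \cite{HV} for determinantal ideals. Viewing a Grassmannian as a family of extensions on an elliptic curve goes back to Feigin and Odesskii \cite{FO} and Polishchuk \cite{Po} (see also \cite{HP}). For $k=1$ our matrices are the classical presentations of secant varieties of elliptic curves (cf.\ \cite{Ro}). Obstructing finite generation with a non-torsion line bundle on a curve is an old device, applied to blow-ups of projective spaces by Totaro \cite{To}.

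\vspace{2mm}

The three results above are proved in Section \ref{sec:blowups}. Section \ref{sec:det} contains the construction of the determinants and of their deformations. In Section \ref{sec:tools} we collect what is needed about Cox rings and about bundles on elliptic curves.

\section{The tools}\label{sec:tools}

We work over $\CC$. Throughout, $V$ is a vector space of dimension $n$, $Y=\Gr(k,V)$ is the Grassmannian of $k$-dimensional subspaces, $\Uc$ is its tautological subbundle, and
\[N=\dim Y=k(n-k)\geq 2,\qquad \rho=\frac{n^2}{N-1}.\]
Thus \eqref{eq:main} reads $r<\rho$. We write $a(v)$ for the log discrepancy of a divisorial valuation $v$ over a smooth variety. An ideal sheaf $\mathfrak a$ is \emph{log canonical} if $v(\mathfrak a)\leq a(v)$ for all $v$, and \emph{klt} if all these inequalities are strict.

\subsection{Blow-ups and their Cox rings}

Let $X$ be the blow-up of $Y$ at distinct points $x_1,\ldots,x_r$. Denote by $E_i$ the exceptional divisors and by $H$ the pull-back of the Pl\"ucker class. Then $-K_X=nH-(N-1)\sum_i E_i$, and
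\[\Cox(X)=\bigoplus_{d,m_1,\ldots,m_r\in\ZZ}\{f\in H^0(Y,\OO(d)):\mult_{x_i}f\geq m_i\ \ \forall\ i\}.\]
Multiplicities can be read from a grading. If $P\subseteq V$ is a coordinate subspace, give each Pl\"ucker coordinate a weight equal to the number of its indices outside $P$. Then $\mult_Pf$ is the least weight of a nonzero homogeneous component of $f$, as one sees in the standard chart centered at $P$.

Call $(x_1,\ldots,x_r)\in Y^r$ \emph{generic} if it lies in no proper closed subset defined over $\QQ$. Any two generic tuples are conjugate under an automorphism of $\CC$. So the properties we study hold for all of them or for none, and $X_r(k,n)$ will mean the blow-up at any generic tuple. If it is of Fano type, then spreading out the boundary shows that the same is true on a dense open subset of $Y^r$.

\begin{lemma}\label{lem:criterion}
Let $\cc$ be the ideal generated by the sections of $\OO_Y(n)$ with multiplicity at least $N-1$ at every $x_i$. If $\cc$ is klt and $-K_X$ is big, then $X$ is of Fano type.
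\end{lemma}
\begin{proof}
Let $D_1,D_2$ be the divisors of two general such sections. By Bertini's theorem on a log resolution of $\cc$, the pair $(Y,\frac12(D_1+D_2))$ is klt. Its crepant pull-back $(X,\Delta)$ is klt and satisfies $K_X+\Delta\sim_\QQ0$, and $\Delta$ is effective by the condition on multiplicities. Write $-K_X\sim_\QQ A+D$ with $A$ ample and $D$ effective. For small rational $\epsilon>0$, the boundary $(1-\epsilon)\Delta+\epsilon D$ is as required.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $X$ and $X'$ be blow-ups of Grassmannians at points. Suppose that $\Cox(X)$ is isomorphic to the ring of invariants of a torus acting on $\Cox(X')$. If $X'$ is a Mori dream space, or of Fano type, then so is $X$.
\end{lemma}
\begin{proof}
Finite generation passes to rings of invariants of tori. By \cite[Theorem 1.1]{GOST}, a smooth projective variety is of Fano type if and only if its Cox ring is finitely generated with log terminal singularities. So if $X'$ is of Fano type, then $\Cox(X')$ has rational singularities, and hence so has $\Cox(X)$ by \cite{Bo}. The latter ring is factorial \cite{EKW} and Cohen--Macaulay, thus Gorenstein. Its singularities are therefore canonical.
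\end{proof}

\begin{lemma}\label{lem:project}
If $X_r(k,n)$ is a Mori dream space, or of Fano type, then so is $X_{r-1}(k,n)$. The same holds for $X_{r-1}(k,n-k)$, provided that $k(n-2k)\geq2$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:descent} to the subrings of the Cox ring defined by $m_r=0$ and by $m_r=kd$. For the second one, let $P\subseteq V$ be the subspace corresponding to $x_r$. The sections of $\OO(d)$ with multiplicity $kd$ at $x_r$ are exactly those pulled back by the projection $Y\dashrightarrow\Gr(k,V/P)$. This map is smooth at $x_1,\ldots,x_{r-1}$, so it preserves the multiplicities there.
\end{proof}

\subsection{Bundles on an elliptic curve}

Let $C$ be an elliptic curve, and let $\mu$ denote the slope. We will use the following facts freely (see \cite{At,Tu}).
\begin{itemize}
\item[(i)] Indecomposable bundles are semistable. Semistable bundles exist for every rank and degree, and they are stable exactly when the two are coprime. There are infinitely many stable bundles of each slope.
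\item[(ii)] Tensor products and symmetric powers of semistable bundles are semistable.
\item[(iii)] Let $F,G$ be semistable. If $\mu(F)<\mu(G)$, then $\Ext^1(F,G)=\Hom(G,F)=0$. If $\mu(F)=\mu(G)$, then $\Hom(F,G)=\Ext^1(F,G)=0$ unless $F$ and $G$ share a Jordan--H\"older factor.
\item[(iv)] The stack of bundles of fixed rank and degree is smooth and irreducible.
\end{itemize}

\begin{lemma}\label{lem:twist}
Let $A$ be a stable bundle, and let $\mathcal S$ be the category of semistable bundles of a fixed slope $\nu>\mu(A)$. Suppose that $\chi(A,G)\rk A>\rk G$ for $0\neq G\in\mathcal S$. Then the evaluation map $\Hom(A,G)\otimes A\to G$ is surjective. Taking its kernel is an equivalence between $\mathcal S$ and the category of all semistable bundles of another fixed slope.
\end{lemma}
\begin{proof}
Since $A$ is a spherical object, the cone of the evaluation map defines an autoequivalence $T$ of $D^b(C)$ \cite{ST}. If $G\in\mathcal S$ is indecomposable, then $T(G)$ is a shift of an indecomposable sheaf. It has negative rank and is concentrated in degrees $-1$ and $0$. Hence $T(G)=M[1]$, where $M$ is an indecomposable bundle whose slope depends only on $\nu$.

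Conversely, let $M'$ be indecomposable of that slope. Then $T^{-1}(M'[1])=G'[j]$ for an indecomposable sheaf $G'$. Comparing ranks and degrees shows that $j$ is even and $G'\in\mathcal S$. The first part then gives $j=0$.
\end{proof}

\begin{lemma}\label{lem:hecke}
Fix $m\geq1$, $\delta\in\ZZ$ and distinct points $w_1,\ldots,w_e\in C$. There are semistable bundles $M\subseteq Q$ of rank $m$ with $\deg Q=\delta$ and $Q/M\cong\bigoplus_j\CC_{w_j}$.
\end{lemma}
\begin{proof}
Without the semistability conditions, such inclusions form a fiber product of projective bundles over the stack of all $Q$, and also over the stack of all $M$. So they form an irreducible stack, in which each of the two conditions is open and nonempty.
\end{proof}

\begin{lemma}\label{lem:span}
Let $\Ec$ be semistable of slope greater than $r$, and let $\lambda$ be a nonzero linear form on $H^0(\Ec)$. For general $x_1,\ldots,x_r\in C$, the form $\lambda$ is nonzero on $H^0(\Ec(-x_1-\cdots-x_r))$.
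\end{lemma}
\begin{proof}
These subspaces form a vector bundle on $C^r$, so one good tuple is enough. By induction we may assume $r=1$. Then $\Ec$ is globally generated, so $\Ec^*$ is a subbundle of $H^0(\Ec)^*\otimes\OO_C$. If $\lambda$ vanished on every $H^0(\Ec(-x))$, it would be a section of $\Ec^*$. But $H^0(\Ec^*)=0$.
\end{proof}

\subsection{Theta functions}

Let $\Fc$ be a family of bundles on $C$, parametrized by a smooth variety $S$. Let $G$ be a semistable bundle with the same rank and degree as the $\Fc_s$. Locally on $S$, the derived direct image of $\sHom(G,\Fc)$ is represented by a square matrix. Its determinant $\theta_G$ is well defined up to a unit and commutes with base change. The \emph{theta ideal} of $\Fc$ is the ideal generated by all the $\theta_G$. We call $\Fc$ \emph{versal} if the Kodaira--Spencer map $T_sS\to\Ext^1(\Fc_s,\Fc_s)$ is surjective for all $s$. Equivalently, $S$ is smooth over the stack of bundles.

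\begin{prop}\label{prop:theta}
The theta ideal of a versal family is log canonical.
\end{prop}
\begin{proof}
The fiber product of two versal families over the stack of bundles is smooth over both. So log canonicity near $s$ depends only on $F=\Fc_s$. We argue by induction on $\dim\End(F)$. If $F$ is semistable, choose $G$ with no Jordan--H\"older factor in common with $F$. Then $\theta_G(s)\neq0$ and there is nothing to prove.

Otherwise write $F=F_1\oplus F_2$, where the indecomposable summands of $F_1$ have slope $>\mu(F)$ and those of $F_2$ have slope $\leq\mu(F)$. Let $T$ be an affine neighborhood of $(F_1,F_2)$ in a product of versal families. We take it so small that the corresponding bundles $F_{1,t},F_{2,t}$ satisfy the same slope conditions, and that $\dim\End(F_{1,t}\oplus F_{2,t})\leq\dim\End(F)$. Since $\Hom(F_{1,t},F_{2,t})=0$, the spaces $\Ext^1(F_{1,t},F_{2,t})$ form a vector bundle $\EE\to T$ of rank
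\[h=-\chi(F_1,F_2)=\chi(F,F_1)>0.\]
Its total space carries the universal extension $0\to F_{2,t}\to F'\to F_{1,t}\to0$. This family induces all first order deformations of $F'$ as a filtered bundle. Because $\Ext^1(F_{2,t},F_{1,t})=0$, it is versal.

Off the zero section the extension does not split, so the identity of $F_{2,t}$ does not extend to $F'$. The long exact sequences of $\Hom$ then give
\[\dim\End(F')<\dim\End(F_{1,t}\oplus F_{2,t})\leq \dim\End(F).\]
By induction, the theta ideal $\bb$ of this family is log canonical off the zero section.

The spaces $\Hom(G,F_{1,t})$ form a vector bundle $L$ of rank $h$ on $T$, and $\Ext^1(G,F_{1,t})=0$. Represent $R\Hom(G,F_{2,t})$ by a map $K^0\to K^1$ of bundles on $T$. Then $\theta_G$ is the determinant of a map $L\oplus K^0\to K^1$ whose first block is linear in the extension class and whose second block does not depend on it. So every $\theta_G$ is homogeneous of degree $h$ on the fibers of $\EE$. Hence $\bb$ defines an ideal $\bb'$ on the projective bundle of lines $\PP(\EE)$, and $\bb'$ is log canonical.

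Now blow up the zero section. The result is a line bundle $p$ over $\PP(\EE)$, whose zero section $Z$ is the exceptional divisor. The relative canonical divisor is $(h-1)Z$, and $\bb$ pulls back to $\OO(-hZ)\cdot p^{-1}\bb'$. The crepant pull-back of $(\EE,\bb)$ is thus locally the product of $(\mathbb A^1,0)$ and $(\PP(\EE),\bb')$, which is log canonical. As $F$ occurs on the zero section, we are done.
\end{proof}

\section{Determinants along an elliptic curve}\label{sec:det}

In this section $\gcd(k,n)=1$. Since $\Gr(k,n)\cong\Gr(n-k,n)$ and $N\geq2$, we may assume $2k<n$.

\begin{definition}
A smooth curve $C\subseteq Y$ of genus one is an \emph{elliptic normal curve} if $B=\Uc^*|_C$ is stable of degree $n$ and the map $V^*\to H^0(C,B)$ is an isomorphism.
\end{definition}

This is an open condition on the Hilbert scheme of $Y$. Such curves exist: a stable bundle $B$ of rank $k$ and degree $n$ has slope greater than $2$, so it embeds its base in $\Gr(k,H^0(B)^*)$. Fix an elliptic normal curve $C$. Its normal bundle $\Nc$ has rank $N-1$ and degree $n^2$, hence slope $\rho$.

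\begin{definition}
A bundle $G$ on $C$ is \emph{admissible of size $t\geq 1$} if it is semistable of rank $t(k^2+1)$ and degree $tkn$.
\end{definition}

For such a $G$ we have $0<\mu(G)<\mu(B)$. So $W_G=\Hom(G,B)$ has dimension $tn$, and $H^0(G)$ has dimension $tkn$. Composition defines a linear map $H^0(G)\to W_G^*\otimes H^0(B)=W_G^*\otimes V^*$. This gives a map of bundles of equal rank on $Y$, and its determinant:
\[\phi_G\colon H^0(G)\otimes\OO_Y\longrightarrow W_G^*\otimes\Uc^*,\qquad f_G=\det\phi_G\in H^0(Y,\OO(tn)).\]
Let $\MM_G=\Hom(H^0(G),W_G^*\otimes V^*)$ be the space of all maps between these two bundles.

\begin{lemma}\label{lem:structure}
Let $G$ be admissible of size $t$, and let $M_G$ and $Q_G$ be the kernel and the cokernel of $\phi_G|_C$.
\begin{itemize}
\item[(i)] $M_G$ and $Q_G$ are semistable bundles of rank $t(N-1)$, and of degrees $-tkn$ and $tn(n-k)$. In particular, $\Ec_G=\sHom(M_G,Q_G)$ is semistable of slope $\rho$.
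\item[(ii)] The functors $G\mapsto M_G$ and $G\mapsto Q_G$ are equivalences between admissible bundles and semistable bundles with the ranks and degrees in \textup{(i)}.
\item[(iii)] The natural map $\MM_G\to H^0(C,\Ec_G)$, $\xi\mapsto\bar\xi$, is surjective.
\end{itemize}
\end{lemma}
\begin{proof}
We have $kn-(k^2+1)=N-1>0$. So Lemma \ref{lem:twist} applies to $A=\OO_C$ and $G$, and also to $A=B^*$ and $G^*$. It gives exact sequences of bundles
\[0\to M_G\to H^0(G)\otimes\OO_C\to G\to0,\qquad 0\to G\to W_G^*\otimes B\to Q_G\to0,\]
and $\phi_G|_C$ is the composite through $G$. This proves (i) and (ii). The map in (iii) factors as
\[\Hom(H^0(G)\otimes\OO_C,W_G^*\otimes B)\to\Hom(H^0(G)\otimes\OO_C,Q_G)\to\Hom(M_G,Q_G).\]
The first arrow is onto because $H^1(G)=0$. The second is onto because $\mu(Q_G)>n/k>\mu(G)$, so that $\Ext^1(G,Q_G)=0$.
\end{proof}

Near a point of $C$, choose coordinates $(z,y_1,\ldots,y_{N-1})$ on $Y$ with $C=\{y=0\}$. In suitable frames,
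\begin{equation}\label{eq:normalform}
\phi_G=\begin{pmatrix}I&0\\0&\ell_G(z,y)+O(|y|^2)\end{pmatrix},
\end{equation}
where $\ell_G$ is a square matrix of size $t(N-1)$, linear in $y$. Intrinsically, $\ell_G$ is the bundle map $\Nc\to\Ec_G$ obtained by differentiating $\phi_G$, and it is compatible with direct sums. Thus $f_G$ has multiplicity at least $t(N-1)$ along $C$, and its part of order $t(N-1)$ is $\det\ell_G$.

\begin{thm}\label{thm:lc}
The ideal $\bb\subseteq\OO_Y$ generated by the $f_G$, for $G$ admissible of size $1$, is log canonical.
\end{thm}
\begin{proof}
By Serre duality $V=\Ext^1(B,\OO_C)$. So a subspace $U\in Y$ defines an extension
\[0\longrightarrow\OO_C\xrightarrow{\ \iota\ }F_U\xrightarrow{\ \pi\ }U\otimes B\longrightarrow0,\]
whose class in $\Ext^1(U\otimes B,\OO_C)=\Hom(U,V)$ is the inclusion. The $F_U$ form a family on $Y$ of bundles of rank $k^2+1$ and degree $kn$. If $G$ is admissible of size $1$, then $R\Hom(G,F_U)$ is represented by the connecting map $U\otimes W_G\to\Ext^1(G,\OO_C)=H^0(G)^*$. This is the transpose of $\phi_G$ at $U$, so $\theta_G=f_G$.

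We claim that the family $F_U\otimes L$ on $Y\times\Pic^0(C)$ is versal. The Kodaira--Spencer image of $T_UY$ consists of the classes $\iota\circ e\circ\pi$ with $e\in\Ext^1(U\otimes B,\OO_C)$. By Serre duality, its annihilator is the space of those $\psi\in\End(F_U)$ with $\pi\psi\iota=0$. Subtracting a scalar from such a $\psi$, we may assume $\psi\iota=0$, so that $\psi=\psi'\pi$ for some $\psi'\colon U\otimes B\to F_U$. As $B$ is simple, $\pi\psi'$ comes from an endomorphism $u$ of $U$. The pull-back of the extension along $u$ splits. Its class is the composite of $u$ with the inclusion $U\subseteq V$, so $u=0$. Then $\psi'$ lies in $\Hom(U\otimes B,\OO_C)=0$. Hence the annihilator consists of the scalars. These pair nontrivially with the directions coming from $\Pic^0(C)$, which proves the claim.

The theta functions of this family are $(U,L)\mapsto f_{G\otimes L^{-1}}(U)$, and they belong to $\bb\cdot\OO_{Y\times\Pic^0(C)}$. By Proposition \ref{prop:theta} this ideal is log canonical, hence so is $\bb$.
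\end{proof}

\begin{corollary}\label{cor:normal}
There is an admissible bundle $G_0$ such that $\det\ell_{G_0}\not\equiv0$ and $\ell_{G_0}\colon\Nc\to\Ec_{G_0}$ is injective at the generic point of $C$. In particular, $\Nc$ is semistable.
\end{corollary}
\begin{proof}
Choose finitely many $G$ of size $1$ whose determinants generate $\bb$. Let $G_0$ be the direct sum of those with $\det\ell_G\not\equiv0$. Suppose that $G_0=0$, or that $\ell_{G_0}$ has a kernel. Then at the generic point of $C$ there are regular parameters $y_1,\ldots,y_{N-1}$ such that none of the forms $\det\ell_G$ involves $y_1$. Consider the monomial valuation with $v(y_1)=1-1/N$ and $v(y_j)=1$ for $j>1$. It takes a value at least $N-1$ on these forms, and also on all terms of order at least $N$. So $v(\bb)\geq N-1>a(v)$, against Theorem \ref{thm:lc}.

Finally, $\Nc$ is a subsheaf of the semistable bundle $\Ec_{G_0}$ and has the same slope, so it is semistable.
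\end{proof}

\begin{corollary}\label{cor:interpolation}
If $1\leq r\leq\rho$, then $C$ can be chosen so that a very general $r$-tuple of points of $C$ is generic in $Y^r$.
\end{corollary}
\begin{proof}
Let $\Sigma=x_1+\cdots+x_r$ be a general divisor on $C$. Since $\Nc$ is semistable of slope $\rho\geq r$, we have $H^1(\Nc)=H^1(\Nc(-\Sigma))=0$. So $C$ has a smooth irreducible neighborhood $\mathcal H$ in the Hilbert scheme that consists of elliptic normal curves. Moreover, the map to $Y^r$ from the $r$-th fiber power of the universal curve over $\mathcal H$ has surjective differential at $(C,x_1,\ldots,x_r)$, hence it is dominant. The non-generic tuples pull back to a countable union of proper closed subsets. So a very general member of $\mathcal H$ will do.
\end{proof}

The next lemma produces all the other sections that we need.

\begin{lemma}\label{lem:deform}
Let $G$ be admissible of size $t$, and let $\Sigma=x_1+\cdots+x_r$ be a reduced divisor on $C$. Choose subspaces $K_i\subseteq M_G|_{x_i}$. Let $M'\subseteq M_G$ be the sheaf of sections whose value at each $x_i$ lies in $K_i$, and assume that $\Ext^1(M',Q_G(-\Sigma))=0$. Then:
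\begin{itemize}
\item[(i)] $\Hom(M',Q_G(-\Sigma))$ is the space of those $\eta\in H^0(\Ec_G)$ that kill every $K_i$.
\item[(ii)] If $\xi\in\MM_G$ and $\bar\xi$ lies in this space, there is a holomorphic arc $\phi_\epsilon=\phi_G+\epsilon\xi+O(\epsilon^2)$ in $\MM_G$ such that $f_\epsilon=\det\phi_\epsilon$ has multiplicity at least $\dim K_i$ at each $x_i$.
\item[(iii)] In the coordinates and frames of \eqref{eq:normalform}, and locally uniformly in $(z,y)$,
\[\lim_{\epsilon\to0}\ \epsilon^{-t(N-1)}f_\epsilon(z,\epsilon y)=\det\big(\ell_G(z,y)+\bar\xi(z)\big).\]
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from the exact sequence of sheaves
\[0\to\sHom(M',Q_G(-\Sigma))\to\Ec_G\to\bigoplus_i\Hom(K_i,Q_G|_{x_i})\to0.\]
By the hypothesis and Lemma \ref{lem:structure}(iii), the induced map $\MM_G\to\bigoplus_i\Hom(K_i,Q_G|_{x_i})$ is surjective.

For $\phi\in\MM_G$ near $\phi_G$, write $\phi(x_i)$ in blocks $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ as in \eqref{eq:normalform}, and put $s_i(\phi)=d-ca^{-1}b$. The matrices $\phi(x_i)$ and $s_i(\phi)$ have the same corank. The map $\phi\mapsto(s_i(\phi)|_{K_i})_i$ vanishes at $\phi_G$, and its differential there is the surjection above. Its zero locus is therefore smooth at $\phi_G$, and contains an arc tangent to $\xi$. Along this arc, $\phi_\epsilon(x_i)$ has corank at least $\dim K_i$. This gives (ii). For (iii), note that
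\[\phi_\epsilon(z,\epsilon y)=\begin{pmatrix}I+O(\epsilon)&O(\epsilon)\\O(\epsilon)&\epsilon\big(\ell_G(z,y)+\bar\xi(z)\big)+O(\epsilon^2)\end{pmatrix}.\qedhere\]
\end{proof}

\section{Blow-ups of Grassmannians}\label{sec:blowups}

Up to Theorem \ref{thm:notmds} we keep the assumptions and notation of Section \ref{sec:det}. Given a reduced divisor $\Sigma=x_1+\cdots+x_r$ on $C$, let $X_\Sigma$ be the blow-up of $Y$ at its points. If $r<\rho$, then $H^1(\Ec_G(-\Sigma))=0$ for every admissible $G$. So Lemma \ref{lem:deform} applies with $K_i=M_G|_{x_i}$, and it yields sections $f_\epsilon$ of $-tK_{X_\Sigma}$. We use them to check the two hypotheses of Lemma \ref{lem:criterion}.

\begin{prop}\label{prop:klt}
If $r<\rho$ and $x_1,\ldots,x_r$ are very general points of $C$, then the ideal $\cc$ of Lemma \ref{lem:criterion} is klt.
\end{prop}
\begin{proof}
Since $\bb\subseteq\cc$, by Theorem \ref{thm:lc} we only have to consider the valuations with $v(\bb)=a(v)$. These are monomial along the strata of a fixed log resolution of $\bb$, so up to scaling there are countably many. It is thus enough to fix one of them and to show that $v(\cc)<v(\bb)$ for general $\Sigma$.

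Choose $G$ of size $1$ with $v(f_G)=v(\bb)>0$. For $\xi\in\MM_G$ put
\[\partial_\xi f_G=\frac{d}{d\epsilon}\Big|_{\epsilon=0}\det(\phi_G+\epsilon\xi)=\tr\big(\adj(\phi_G)\,\xi\big).\]
Because $\Uc^*$ is globally generated, these sections generate the ideal of submaximal minors of $\phi_G$. The Smith normal form of $\phi_G$ over the valuation ring shows that this ideal has value less than $v(f_G)$. So the $\xi$ with $v(\partial_\xi f_G)\geq v(f_G)$ form a proper subspace of $\MM_G$. Let $\lambda$ be a nonzero linear form vanishing on it.

For general $\Sigma$ there is $\xi$ with $\lambda(\xi)\neq0$ and $\bar\xi\in H^0(\Ec_G(-\Sigma))$. This is clear if $\lambda$ is nonzero on the kernel of $\xi\mapsto\bar\xi$. Otherwise $\lambda$ descends to $H^0(\Ec_G)$, and Lemma \ref{lem:span} applies. Differentiating the family $f_\epsilon$ of Lemma \ref{lem:deform}(ii), we see that $\partial_\xi f_G$ has multiplicity at least $N-1$ at each $x_i$. Hence $v(\cc)\leq v(\partial_\xi f_G)<v(\bb)$.
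\end{proof}

\begin{prop}\label{prop:big}
If $r<\rho$, then $-K_{X_\Sigma}$ is big.
\end{prop}
\begin{proof}
For $G$ admissible of size $t$, let $\mathcal P_G$ be the linear span of the determinants
\[\det(\ell_G+\eta),\qquad \eta\in H^0(\Ec_G(-\Sigma)).\]
They are sections of a line bundle on the total space of $\Nc$, which has dimension $N$. By Lemma \ref{lem:deform}, each element of $\mathcal P_G$ is locally a limit of rescaled sections of $-tK_{X_\Sigma}$. Suppose that the ratios of some $N+1$ elements of $\mathcal P_G$ have nonzero Jacobian. Then the same holds for the approximating sections when $\epsilon$ is small, and $-K_{X_\Sigma}$ is big. So it is enough to find $G$ such that $\mathcal P_G$ defines a generically injective map.

We take $G=G_0\oplus G_1\oplus G_2$, with $G_0$ as in Corollary \ref{cor:normal} and $G_1,G_2$ general of size $2$. Write $M_j=M_{G_j}$, $Q_j=Q_{G_j}(-\Sigma)$ and $\ell_j=\ell_{G_j}$. We claim that there are injective maps
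\[\gamma\colon M_1\to Q_2,\qquad\gamma'\colon M_2\to Q_1\]
whose determinants have reduced zero divisors. The pairs $(G_1,G_2)$ form an irreducible stack, on which $\Hom(M_1,Q_2)$ has constant dimension. So the existence of $\gamma$ is an open condition. It is nonempty by Lemmas \ref{lem:hecke} and \ref{lem:structure}(ii). The same goes for $\gamma'$, and the claim follows. The divisor $Z$ of $\det\gamma$ has degree $2(n^2-r(N-1))\geq2$. By generality, $G_0$ shares no Jordan--H\"older factor with $G_1$ or $G_2$. Hence
\begin{equation}\label{eq:ext}
\Ext^1(M_0,M_1)=\Ext^1(Q_2,Q_0)=0.
\end{equation}

Take arbitrary maps $\eta_0\colon M_0\to Q_0$, $\alpha\colon M_1\to Q_0$ and $\beta\colon M_0\to Q_2$. For every $\tau\in\CC$, the space $\mathcal P_G$ contains
\[\det\begin{pmatrix}\ell_0+\eta_0&\tau\alpha&0\\ \tau\beta&\tau^2\gamma&\ell_2\\0&\ell_1&\tau^2\gamma'\end{pmatrix},\]
where the columns correspond to $M_0,M_1,M_2$ and the rows to $Q_0,Q_2,Q_1$. Divide the last two block rows and the last two block columns by $\tau$, and let $\tau\to\infty$. Since $\mathcal P_G$ has finite dimension, it contains the limit
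\[\det\gamma\cdot\det\gamma'\cdot\det(\ell_0+\psi),\qquad\text{where }\psi=\eta_0-\alpha\gamma^{-1}\beta.\]
Now rescale $\psi$, and compare the terms of degree $0$ and $1$ in the scaling parameter. We find that the rational function $\tr(\ell_0^{-1}\psi)$ is a ratio of two elements of $\mathcal P_G$, with a denominator independent of $\psi$. By linearity, this holds for every $\psi$ in the span $\Psi$ of the maps $\eta_0-\alpha\gamma^{-1}\beta$.

Let us check that $\Psi=H^0(\Ec_{G_0}(Z-\Sigma))$. At a point $w\in Z$, the map $\gamma^{-1}$ has a simple pole with residue $u_w\otimes u_w^\vee$. Here $u_w$ spans the kernel of $\gamma(w)$, and the linear form $u_w^\vee$ defines its image. The residue of $\alpha\gamma^{-1}\beta$ is then $\alpha(u_w)\otimes(u_w^\vee\circ\beta)$. By the first vanishing in \eqref{eq:ext}, the map $\Hom(M_0,Q_2)\to\Hom(M_0,\operatorname{coker}\gamma)$ is onto. So the forms $u_w^\vee\circ\beta$, for $w\in Z$, can be prescribed arbitrarily. The second vanishing, applied to the transpose of $\gamma$, gives the same for the vectors $\alpha(u_w)$. Thus $\Psi$ realizes every polar part along $Z$, and it contains all the regular sections $\eta_0$. This proves the equality.

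The bundle $\Ec_{G_0}(Z-\Sigma)$ is semistable of slope greater than $2$. So its sections take arbitrary values at any two points of $C$. For $(z,y)$ in a dense open subset of $\Nc$, the nonzero linear form $\psi\mapsto\tr(\ell_0(z,y)^{-1}\psi(z))$ on $\Psi$ therefore determines $z$ and the matrix $\ell_0(z,y)$. As $\ell_0$ is injective, it also determines $y$.
\end{proof}

We can now prove the classification.

\begin{thm}\label{thm:main}
If $\gcd(k,n)=1$ and $k(n-k)\geq 2$, the following are equivalent:
\begin{itemize}
\item[(i)] $X_r(k,n)$ is of Fano type.
\item[(ii)] The anticanonical divisor of $X_r(k,n)$ is big.
\item[(iii)] $r\,(k(n-k)-1)<n^2$.
\end{itemize}
\end{thm}
\begin{proof}
Suppose that (iii) holds. By Corollary \ref{cor:interpolation}, we may take the points to be very general on an elliptic normal curve. Then (i) follows from Propositions \ref{prop:klt} and \ref{prop:big} and Lemma \ref{lem:criterion}. Clearly (i) implies (ii).

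Finally, suppose that $r\geq\rho$, and choose any reduced divisor $\Sigma$ of degree $r$ on $C$. Let $0\neq f\in H^0(Y,\OO(d))$ have multiplicity at least $m$ at each point of $\Sigma$. Let $\sigma\geq 0$ be its multiplicity along $C$, and put $e=\max\{m-\sigma,0\}$. The leading form of $f$ along $C$ is a nonzero section of
\[\Sym^\sigma\Nc^*\otimes\OO_Y(d)|_C\otimes\OO_C(-e\Sigma).\]
This bundle is semistable by Corollary \ref{cor:normal}, so its slope is nonnegative. Therefore
\[dn\geq\sigma\rho+re\geq\rho m.\]
By semicontinuity, $dn\geq\rho m$ also holds for every nonzero section of $\OO(d)$ with multiplicity at least $m$ at the points of a generic tuple. If $-K$ were big, then $-tK-\sum_iE_i$ would be effective for some $t>0$. This class has $d=tn$ and $m=t(N-1)+1$, which violates the inequality.
\end{proof}

At the boundary of the range, the same matrices show that finite generation fails.

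\begin{thm}\label{thm:notmds}
If $\gcd(k,n)=1$ and $r\,(k(n-k)-1)=n^2$, then $X_r(k,n)$ is not a Mori dream space.
\end{thm}
\begin{proof}
By Corollary \ref{cor:interpolation} we may take $X=X_\Sigma$, with $\Sigma$ very general on $C$. We also write $C$ for the strict transform of the curve. The restriction of $-K_X$ to $C$ is $\OO_Y(n)|_C\otimes\OO_C(-(N-1)\Sigma)$, which has degree $0$ and is not torsion. So every section of a positive multiple of $-K_X$ vanishes on $C$.

We claim that, for every $t\geq1$, the divisor $-2tK_X+2E_r$ has a section that does not vanish on $C$. Let $G_1,G_2$ be admissible of size $t$. For $j=1,2$, let $M_j'\subseteq M_{G_j}$ be the subsheaf of colength one defined by a hyperplane $K^{j}\subseteq M_{G_j}|_{x_r}$. These data form an irreducible stack. Since $r=\rho$, the bundles $M_{G_j}$ and $Q_{G_j}(-\Sigma)$ have the same rank and degree. Consider the condition that $M_1'$ be semistable and admit an injection into $Q_{G_2}(-\Sigma)$. It is open, because the space of maps has constant dimension where $M_1'$ is semistable. It is also nonempty: take $M\subseteq Q$ as in Lemma \ref{lem:hecke}, with quotient $\CC_{x_r}$, and use Lemma \ref{lem:structure}(ii) to arrange that $M_{G_1}\cong Q\cong Q_{G_2}(-\Sigma)$. So general data satisfy both this condition and the one with the indices exchanged.

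Put $G=G_1\oplus G_2$ and $M'=M_1'\oplus M_2'$. The two injections add up to an injection $\eta\colon M'\to Q_G(-\Sigma)$. Moreover $\Ext^1(M',Q_G(-\Sigma))=0$, since $M'$ is semistable of smaller slope. Apply Lemma \ref{lem:deform} with $K_i=M_G|_{x_i}$ for $i<r$, with $K_r=K^1\oplus K^2$, and with $\bar\xi=\eta$. We get sections $f_\epsilon$ of $-2tK_X+2E_r$. Setting $y=0$ in part (iii) of that lemma shows that $f_\epsilon|_C\neq0$ for small $\epsilon\neq0$. This proves the claim.

Suppose that $\Cox(X)$ is generated by finitely many homogeneous elements. Let $\Gamma$ be the rational polyhedral cone spanned by the degrees of those generators that do not vanish on $C$. By the claim, $\Gamma$ contains $-K_X+\frac1tE_r$ for all $t$. Being closed, it contains $-K_X$. So some product of these generators is a section of a positive multiple of $-K_X$ that does not vanish on $C$, a contradiction.
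\end{proof}

\begin{corollary}\label{cor:mds}
In each of the following cases, $X_r(k,n)$ is a Mori dream space if and only if it is of Fano type. This happens exactly in the range indicated.
\begin{itemize}
\item[(i)] $k=2$ and $n\in\{5,7,9,11,13\}$: the range is $r\leq (n+3)/2$.
\item[(ii)] $k=2$ and $n\geq15$ is odd: the range is $r\leq(n+1)/2$.
\item[(iii)] $k=3$ and $n$ is prime to $3$, with $n\geq19$ or $n\in\{10,13,16\}$: the range is $r\leq\lfloor n/3\rfloor+1$.
\end{itemize}
\end{corollary}
\begin{proof}
In these ranges $r<\rho$, so Theorem \ref{thm:main} applies. This is a direct check in (i), and follows from $\rho>n^2/N>n/k+1$ in (ii) and (iii). On the other hand, Theorem \ref{thm:notmds} applies to
\[(k,n,r)=(2,5,5),\quad(2,15,9),\quad(3,10,5),\quad(3,20,8).\]
By Lemma \ref{lem:project}, failure of finite generation passes from $(k,n,r)$ to $(k,n,r+1)$ and to $(k,n+k,r+1)$. This covers all the remaining values of $r$.
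\end{proof}

The triples $(1,3,9)$, $(1,4,8)$ and $(1,6,9)$ recover in the same way the classification for projective spaces. Our last result needs no hypothesis on $\gcd(k,n)$.

\begin{thm}\label{thm:all}
If $k(n-k)\geq2$ and $rk(n-k)<n^2$, then $X_r(k,n)$ is of Fano type, hence a Mori dream space. For $2k\leq n$, this includes all $r\leq\lfloor n/k\rfloor+1$.
\end{thm}
\begin{proof}
We reduce to Theorem \ref{thm:main} by adding direct summands. Put $l=n-k$ and assume $k\leq l$. By Lemma \ref{lem:project} we may increase $r$. So we may assume that either $r\geq4$, or $r=3$ and $k=l$.

A space of dimension $k+l$ with $r$ subspaces of dimension $k$ will be called a \emph{configuration of type $(k,l)$}. It is a representation of the quiver with $r$ leaves pointing to a central vertex. If it is \emph{rigid}, that is, without self-extensions, then its orbit in $\Gr(k,k+l)^r$ is open. In that case the form $\mathsf q(k,l)=(k+l)^2-rkl$ is positive, and the blow-up at the corresponding points is $X_r(k,k+l)$.

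We recall the preprojective representations of this quiver (see \cite[Chapter VIII]{ARS}). Let $A_0$ be the simple projective, let $A_1$ be the sum of the other $r$ indecomposable projectives, and let $A_{j+2}$ be the inverse Auslander--Reiten translate of $A_j$. Each $A_j\oplus A_{j+1}$ is rigid. By the almost split sequences, the types $a_j$ of the $A_j$ satisfy
\[a_0=(0,1),\qquad a_1=(1,r-1),\qquad a_{j+1}=c_ja_j-a_{j-1},\]
where $c_j=1$ for $j$ odd and $c_j=r$ for $j$ even. So consecutive types form bases of $\ZZ^2$, and the ratio of the first coordinate to the second increases with $j$. For $r\geq4$ the sequence is infinite and $\mathsf q(a_j)\in\{1,r\}$. Since $\mathsf q$ is positive between consecutive types, the ratio tends to the smaller root of $\mathsf q$. For $r=3$ we have $a_2=(1,1)$. In either case $(k,l)$ lies in the cone spanned by some $a_j$ and $a_{j+1}$. Hence we may take our configuration $V$ to be a direct sum of copies of $A_j$ and $A_{j+1}$.

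Write $(k,l)=g\,(k_0,l_0)$ with $g=\gcd(k,l)$. Choose a lattice point $(p,q)$ of the same cone with $pl_0-qk_0=\pm1$. Then $u=p+q$ is prime to $k_0+l_0$. Adding a positive multiple of $(k_0,l_0)$ to $(p,q)$, we can arrange that $p,q>0$ and $\gcd(u,g)=1$. Let $W$ be the direct sum of copies of $A_j$ and $A_{j+1}$ that has type $(p,q)$, and put
\[V'=V\oplus W_1\oplus W_2,\qquad W_1=W^{\oplus q},\quad W_2=W^{\oplus p}.\]
This is a rigid configuration of subspaces of dimension $k'=k+pu$ in a space of dimension $n'=n+u^2$. Since $pn'-uk'=\pm g$, a prime dividing $k'$ and $n'$ would divide $g$, hence $n$, hence $u$. So $\gcd(k',n')=1$. By rigidity $rk'(n'-k')<n'^2$, and Theorem \ref{thm:main} shows that the corresponding blow-up $X'$ of $\Gr(k',V')$ is of Fano type.

Put $w=\dim W_2=k'-k$. The torus that scales $W_1$ and $W_2$ fixes the configuration, so it gives two further gradings of $\Cox(X')$. Consider the sections of $\OO(d)$ of degree $0$ in $W_1$ and of degree $wd$ in $W_2$. They are the polynomials in those Pl\"ucker coordinates whose indices consist of a whole basis of $W_2$ and of $k$ basis vectors of $V$. They thus correspond bijectively, and multiplicatively, to the sections of $\OO(d)$ on $\Gr(k,V)$. Computing in a basis adapted to the $i$-th subspace of $V'$, we see that this correspondence shifts the multiplicity at the $i$-th point by $d(w-p^2)$. Therefore $\Cox(X_r(k,n))$ is the ring of invariants of a torus acting on $\Cox(X')$, and Lemma \ref{lem:descent} applies.

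The last assertion follows from $n^2/N>n/k+1$.
\end{proof}

\begin{remark}\label{rem:end}
Coprimality cannot be dropped from Theorem \ref{thm:main}. Six general points of the quadric $\Gr(2,4)\subseteq\PP^5$ can be taken to be the coordinate points. Let $D_j$ be the strict transform of the $j$-th coordinate hyperplane section. The $D_j$ and the $E_i$ have simple normal crossings and span the Picard group, and
\[-K\sim_\QQ\frac23\sum_jD_j+\frac13\sum_iE_i.\]
So $-K$ is big and is represented by a klt boundary. Hence $X_6(2,4)$ is of Fano type, although $6\cdot3>4^2$.

For coprime $k$ and $n$, we expect that \eqref{eq:main} always characterizes the Mori dream spaces. The smallest case that our results leave undecided is $X_5(3,7)$.
\end{remark}

\end{document}
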